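# Exact selftrapping threshold of a saturable impurity in an optical array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the propagation of light in a linear waveguide array that contains one saturable guide. The array is a hypercubic lattice of any dimension, with or without surfaces, and the input power is arbitrary. We prove that the threshold for dynamical selftrapping is exactly the threshold $\chi_c$ for a bound state, given by the lattice Green function at the band edge. At or below $\chi_c$, no input is trapped. Above it, the localized inputs that escape lie on countably many surfaces of codimension two, so a beam with arbitrarily weak random noise is trapped with probability one. For a chain excited at the impurity guide alone, we also obtain the onset law. In the bulk, the trapped intensity grows as $\chi^2$. Near a surface it grows as $(\chi-\chi_c)^2$, except possibly at isolated input powers.

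## I. INTRODUCTION

A nonlinear impurity in a linear lattice raises two questions: when a localized mode exists, and when a given input actually leaves light at the impurity. Lattice Green functions [1] answer the first. The second concerns the nonlinear evolution far from any stationary state. For a Kerr impurity, the two thresholds are found to differ [2].

For a saturable impurity in a chain, Molina [3] computed the localized modes in closed form. A mode exists for every impurity strength in the bulk, and only above a minimum strength at the surface. The dynamics was studied numerically, and showed a selftrapping transition at the surface and none in the bulk.

Analytical results on the dynamics are partial. Yue *et al.* [2] gave a contraction argument for decay at weak nonlinearity in three dimensions, for power laws and for a saturable law that vanishes at low intensity. Their bound is not sharp. Shi and Wong [4] proved a sufficient condition for trapping in Kerr chains, and Hennig [5] studied scattering below a power threshold in lattices with a point defect. Kopylova [6] treated a single nonlinear site for inputs close to a stable mode. The theory of small bound states [7–10] requires small power.

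In this work we locate the dynamical threshold exactly, in every dimension and with no restriction on the power. Below threshold we use a form of the circle criterion of control theory [11]. Above threshold we show that a solution of any size that fails to be trapped must enter a perturbative regime. There we adapt the modulation method of Refs. [7,8] and Kato's smoothing estimate [12], and finish with a cone argument of the kind used for invariant manifolds.

## II. THE MODEL

The array $\Lambda$ is a product of $D$ factors, each equal to $\mathbb Z$ or $\mathbb N_0=\{0,1,2,\dots\}$. The impurity occupies any site $d$. With $t$ the propagation distance, the coupled-mode equations are

$$
i\frac{dE_n}{dt}+V\sum_{|m-n|=1}E_m+\delta_{n,d}\frac{\chi E_n}{1+|E_n|^2}=0. \tag{1}
$$

We set $V=1$. Staggering and conjugating the field reverses the sign of $\chi$, so we take $\chi>0$.

Write $\psi=\bar E$, $u=\psi_d$ and $s=|u|^2$, and let $\delta$ be the unit vector at $d$. Let $H_0$ be the hopping operator, with band $[-b,b]$, $b=2D$, and put $H=H_0+\chi|\delta\rangle\langle\delta|$. Then

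$$
i\dot\psi=H_0\psi+vu\,\delta=H\psi+g\,\delta,\qquad v=\frac{\chi}{1+s},\qquad g=-\frac{\chi su}{1+s}. \tag{2}
$$

The flow $U_t$ is a global $C^1$ diffeomorphism of $\ell^2$, regarded as a real space. It conserves

$$
M=\|\psi\|^2,\qquad \mathcal H=\langle\psi,H\psi\rangle-\chi\,[s-\ln(1+s)]. \tag{3}
$$

In particular, $u$ is bounded and Lipschitz.

We measure selftrapping by the lower and upper limits $I_-$ and $I_+$ of $L^{-1}\int_0^L|u|^2dt$ as $L\to\infty$. An input is *trapped* if $I_->0$. It is *localized* if $\psi_n(0)$ decays faster than every power of $|n|$. Define

$$
G_0(\omega)=\langle\delta,(\omega-H_0)^{-1}\delta\rangle,\qquad \chi_c=\lim_{\omega\downarrow b}\frac1{G_0(\omega)}. \tag{4}
$$

Thus $\chi_c=0$ on $\mathbb Z$ and $\mathbb Z^2$, $\chi_c=1/(d+1)$ on $\mathbb N_0$, and $\chi_c\approx3.957$ on $\mathbb Z^3$.

**Theorem 1.**

(a) If $\chi\le\chi_c$, then $I_+=0$ for every input in $\ell^2$. If $\chi<\chi_c$, then also $u\in L^2(0,\infty)$.

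(b) If $\chi>\chi_c$, every localized input is either trapped or has $u\in L^2(0,\infty)$.

(c) If $\chi>\chi_c$, the set $S$ of inputs with $u\in L^2(0,\infty)$ lies in a countable union of Lipschitz surfaces of real codimension two in $\ell^2$. It has probability zero for any random input in $\ell^2$ whose amplitudes are independent and have densities on $\mathbb C$.

For example, add independent complex Gaussian noise of variance $\eta e^{-|n|}$ to any localized beam. For every $\eta>0$, the resulting input is trapped with probability one if $\chi>\chi_c$, and never otherwise.

The second result concerns the single-guide input, without noise.

**Theorem 2.** Let $\psi(0)=\sqrt P\,\delta$ with $P>0$ fixed, and let $\chi\downarrow\chi_c$. On $\mathbb Z$,

$$
I_\pm=\tfrac14P\chi^2+o(\chi^2). \tag{5}
$$

On $\mathbb N_0$, at any depth $d$,

$$
I_\pm=4|A(P)|^2(\chi-\chi_c)^2+o\big((\chi-\chi_c)^2\big). \tag{6}
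$$

Here $A(P)=\sqrt P\,[1+O(P)]$ is given by Eq. (18), and it has at most finitely many zeros in any bounded range of $P$.

Throughout, $\langle t\rangle=1+|t|$, and $*$ denotes causal convolution. Green functions at real $\omega$ are boundary values from above.

### A. Green functions and localized modes

Van der Corput's lemma [13] gives

$$
\Big|\int_0^\pi e^{-2it\cos k}\mu(k)\,dk\Big|\le C\langle t\rangle^{-1/2}\|\mu\|_{BV}, \tag{7}
$$

where the norm is the supremum plus the total variation. If $\mu/\sin k$ vanishes at both endpoints, one integration by parts also gives the bound $C|t|^{-3/2}\|(\mu/\sin k)'\|_{BV}$.

The free propagator $\langle\delta,e^{-iH_0t}\delta_n\rangle$ is a product of one-dimensional factors. A line contributes a Bessel function, which is $O(t^{-1/2})$. A half-line contributes the integral in (7) with $\mu=(2/\pi)\sin((d+1)k)\sin((n+1)k)$, which is $O(t^{-3/2})$. The constants grow polynomially in $|n|$.

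Hence, unless $\Lambda$ is $\mathbb Z$ or $\mathbb Z^2$, the kernel $K_0(t)=\langle\delta,e^{-iH_0t}\delta\rangle$ is $O(\langle t\rangle^{-3/2})$. Then $G_0=-i\int_0^\infty e^{i\omega t}K_0\,dt$ is bounded and Hölder continuous with exponent $1/2$.

In one dimension, with $\omega=\zeta+\zeta^{-1}$ and $|\zeta|\le1$,

$$
G_0=\frac1{\zeta^{-1}-\zeta}\quad(\mathbb Z),\qquad G_0=\zeta+\zeta^3+\dots+\zeta^{2d+1}\quad(\mathbb N_0). \tag{8}
$$

On $\mathbb Z^2$, $G_0$ is an elliptic integral [1]. It is analytic along the real axis except at $\omega_*=0,\pm4$. On each side of these points it equals $c_1\ln|\omega-\omega_*|+c_2$, with $c_1,c_2$ analytic and $c_1(\omega_*)\ne0$.

Inside the band $\operatorname{Im}G_0<0$, except at the zeros of $G_0$ on $\mathbb N_0$. For $D\ge2$ this holds because the density of states is a convolution of densities that are positive almost everywhere. Outside the band, $G_0$ is real and odd, and it is positive and decreasing for $\omega>b$. Therefore

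$$
G_0(\omega)\text{ real and positive}\ \Longrightarrow\ \omega\ge b\ \text{ and }\ G_0(\omega)\le1/\chi_c. \tag{9}
$$

A stationary mode with energy $\omega$ outside the band has $s=\chi G_0(\omega)-1$. Such modes exist exactly when $\chi>\chi_c$.

For $\chi>\chi_c$, the Green function $G=G_0/(1-\chi G_0)$ of $H$ has one pole $\omega_0>b$. Let $\varphi$ be the normalized eigenvector with $\varphi_d>0$, and put $Z=\varphi_d^2$ and $\Pi=1-|\varphi\rangle\langle\varphi|$.

By (9), $G$ is continuous near the band. It is Hölder continuous there with exponent $1/2$, except on $\mathbb Z^2$, where instead it has an integrable derivative. The local density of states $\varrho=-\operatorname{Im}G/\pi$ on the band is therefore continuous.

### B. Impurity below threshold

We prove Theorem 1(a). Here $\chi_c>0$, so $G_0$ is bounded and continuous. By Plancherel's theorem, $u_0(t)=\langle\delta,e^{-iH_0t}\psi(0)\rangle$ is square integrable.

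Let $f=vu$ on $[0,L]$ and $f=0$ elsewhere. On $[0,L]$ we have $u=u_0-iK_0*f$, so

$$
\int_0^Lvs\,dt=\int\bar f u_0\,dt+\frac1{2\pi}\int G_0\,|\hat f|^2d\omega,
$$

where $\hat f=\int e^{i\omega t}f\,dt$. The left side is real.

Fix $\eta>0$. The set where $\operatorname{Re}G_0\ge1/\chi_c+\eta$ is compact, and $\operatorname{Im}G_0<0$ on it by (9). So there is $\kappa\ge0$ such that

$$
\operatorname{Re}G_0+\kappa\operatorname{Im}G_0\le1/\chi_c+\eta\quad\text{on }\mathbb R.
$$

Add $\kappa$ times the imaginary part of the identity above to its real part. Using $vs=|f|^2/\chi+\chi s^2/(1+s)^2$, we get

$$
\chi\int_0^L\frac{s^2\,dt}{(1+s)^2}+\Big(\frac1\chi-\frac1{\chi_c}-\eta\Big)\|f\|_2^2\le(1+\kappa)\int|f||u_0|\,dt. \tag{10}
$$

If $\chi<\chi_c$, a small $\eta$ gives a bound on $\|f\|_2$ independent of $L$. Since $s\le M$, it follows that $u\in L^2$.

If $\chi=\chi_c$, we use $|f|\le\chi/2$. The first term of (10) is then at most $\eta\chi^2L/4+C_\eta\sqrt L$. As $\eta$ is arbitrary, $s^2$ has zero long-time average, and so does $s$. ∎

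### C. Impurity above threshold

We prove Theorem 1(b). Constants may depend on the array, on $\chi$ and on $M$.

Fix a contour $\Gamma$ around the band, symmetric about the real axis, with $\omega_0$ outside. Put $R_w=(w-H)^{-1}\Pi$, and measure the radiation near the impurity by the seminorm

$$
[p]=\Big(\oint_\Gamma|\langle\delta,R_wp\rangle|^2|dw|\Big)^{1/2}.
$$

Call $y$ a *local vector of size $N$* if

$$
y=c\varphi+\oint_\Gamma h(w)R_w\delta\,dw,\qquad |c|+\sup|h|\le N.
$$

Then $|\langle y,p\rangle|\le CN[p]$ whenever $p=\Pi p$. By Cauchy's formula, $h(H)\Pi\delta$ is local if $h$ is holomorphic inside and on $\Gamma$.

Let $X_\sigma=L^2(\langle t\rangle^{2\sigma}dt)$ on $t>0$, for $\sigma=0$ or $1/4$.

**Lemma.**

(i) For bounded $h$ and $\psi\in\ell^2$,
$$\int_{\mathbb R}|\langle\delta,e^{-iHt}h(H)\Pi\psi\rangle|^2dt\le2\pi\sup(\varrho|h|^2)\,\|\psi\|^2.$$

(ii) Let $y(t)$ be local vectors of size $N(t)$. On any interval $(T,T')$, the function $\big[\int_T^te^{-iH(t-t')}\Pi y(t')\,dt'\big]$ has $X_\sigma$ norm at most $C\|N\|_{X_\sigma}$, with $C$ independent of $T$ and $T'$.

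(iii) If $\psi$ is localized, or is a local vector, then $[e^{-iHt}\Pi\psi]\in X_{1/4}$.

*Proof.* Part (i) is Plancherel's theorem in the spectral representation of $H$.

The Fourier transform maps $X_\sigma$ into the Sobolev space $W^{\sigma,2}(\mathbb R)$. The causal kernel $\langle\delta,R_we^{-iHt}R_{w'}\delta\rangle$ has transform $i\langle\delta,R_wR_{w'}R_\omega\delta\rangle$. Near the band, this equals $iG(\omega)/[(w-\omega)(w'-\omega)]$ plus a holomorphic function. Away from the band it is holomorphic and $O(1/\omega)$. Uniformly in $w,w'\in\Gamma$, it is therefore bounded, and it either is Hölder with exponent $1/2$ or has an integrable derivative.

Both kinds of function are bounded multipliers of $W^{1/4,2}$. For the first kind, this follows from the seminorm $\iint|F(x)-F(y)|^2|x-y|^{-3/2}dx\,dy$. For the second, it follows because the indicator of a half-line is a multiplier of $W^{\sigma,2}$ for $0\le\sigma<1/2$ [14]. This proves (ii). These transforms also belong to $W^{1/4,2}$, which proves (iii) for local vectors.

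For localized $\psi$, the same computation applies with $G$ replaced by

$$
F=\langle\delta,(\omega-H)^{-1}\psi\rangle=(1+\chi G)F_0,\qquad F_0=\langle\delta,(\omega-H_0)^{-1}\psi\rangle.
$$

If $\Lambda\ne\mathbb Z$, then $\langle\delta,e^{-iH_0t}\psi\rangle=O(\langle t\rangle^{-1})$. So $F_0\in W^{1/4,2}$, and $F$ is in this space near the band. On $\mathbb Z$, $F=\sum_n\psi_n\zeta^{|n-d|}/(\zeta^{-1}-\zeta-\chi)$ is Hölder with exponent $1/2$ near the band. ∎

Now take a localized input with $I_-=0$. We must show that $u\in L^2$.

**Step 1: quiet intervals.** Since $u$ is Lipschitz and $I_-=0$, there are $T_j\to\infty$ with $|u|\le1/j$ on $[T_j-j,T_j+j]$. We claim that

$$
\langle\varphi,\psi(T_j)\rangle\to0,\qquad \int_0^\infty[e^{-iHt}\Pi\psi(T_j)]^2dt\to0. \tag{11}
$$

By (2), $\langle\delta,e^{-iHt}\psi(T_j)\rangle=u(T_j+t)+o(1)\to0$ for each fixed $t$. The vector $\varphi$ lies in the closed span of the vectors $e^{iHt}\delta$, which gives the first limit.

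For the second, fix $\eta>0$. Since $\varrho$ is continuous, there is a smooth $\tilde\varrho$, compactly supported in $\{\varrho>0\}$, with $(\varrho-\tilde\varrho)^2\le\eta\varrho$. A smoothing of $\max(\varrho-\eta/10,0)$ will do. Put $\theta=\tilde\varrho/\varrho$, extended by zero.

By Lemma (i), the component $(1-\theta(H))\Pi\psi(T_j)$ contributes at most $C\eta M$. For the remaining component,

$$
\langle\delta,R_we^{-iHt}\theta(H)\psi(T_j)\rangle=\langle\delta,R_w\theta(H)e^{-iH(t+T_j)}\psi(0)\rangle-i\int_0^{T_j}k_w(t+\tau)\,g(T_j-\tau)\,d\tau,
$$

where $k_w(t)=\int e^{-i\lambda t}\tilde\varrho(\lambda)(w-\lambda)^{-1}d\lambda=O(\langle t\rangle^{-3})$.

The first term is the tail of a square integrable function of $(t,w)$. The second has $L^2$ norm at most $C\int_0^{T_j}\langle\tau\rangle^{-5/2}|g(T_j-\tau)|\,d\tau$, which tends to zero by dominated convergence. Since $\eta$ is arbitrary, (11) follows.

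**Step 2: equations at low intensity.** Suppose that $|u|\le\eta_0$, with $\eta_0$ small, so that $v$ is close to $\chi$. Let $\omega(v)$ be the eigenvalue of $H_0+v|\delta\rangle\langle\delta|$. Let $\Phi_v$ be its eigenvector with value $1$ at $d$, and put $\varphi_v=\Phi_v/\|\Phi_v\|$.

From $(\omega(v)-H)\Phi_v=(v-\chi)\delta$ we get

$$
\Pi\Phi_v=(v-\chi)R_{\omega(v)}\delta.
$$

Thus $\Phi_v$, $\varphi_v$ and their $v$-derivatives are local vectors of bounded size, and $\Pi\Phi_v$ has size $O(s)$.

With $v=v(t)$, write

$$
\psi=u\Phi_v+\xi,\qquad p=\Pi\xi,\qquad r=[p],\qquad a=\langle\varphi_v,\psi\rangle.
$$

Since $\xi_d=0$, we have $\xi=p-p_d\Phi_\chi$. Hence $|\langle y,\xi\rangle|\le CNr$ for every local vector $y$ of size $N$. In particular, $q=(H\xi)_d$ satisfies $|q|\le Cr$, and

$$
|u|\le C(|a|+r). \tag{12}
$$

Substitution in (2), with $\langle\partial_v\varphi_v,\Phi_v\rangle=0$, gives

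$$
\begin{aligned}
i\dot u&=\omega(v)u+q,\\
i\dot p&=Hp-\Pi\,(q\Phi_v+iu\dot v\,\partial_v\Phi_v),\\
i\dot a&=\omega(v)a+i\dot v\,\langle\partial_v\varphi_v,\xi\rangle .
\end{aligned} \tag{13}
$$

The first equation gives $\dot s=2\operatorname{Im}(\bar uq)$, so $|\dot v|\le C|u|r$. The source in the second is therefore a local vector of size at most $C|u|^2r$, and $r$ is Lipschitz. The third gives

$$
\Big|\frac{d|a|}{dt}\Big|\le C(|a|+r)\,r^2. \tag{14}
$$

Fix $\eta_0$ so small that Lemma (ii) allows the source to be absorbed. On any interval $(T,T')$ where $|u|\le\eta_0$, we obtain

$$
\|r\|_{X_\sigma}\le2\,\big\|[e^{-iH(t-T)}p(T)]\big\|_{X_\sigma},\qquad\sigma=0,\tfrac14. \tag{15}
$$

**Step 3: decay.** Take $T=T_j$, and consider the maximal interval starting at $T$ on which $|u|<\eta_0$. Its length is at least $j$.

We have $p(T)=\Pi\psi(T)-u(T)\Pi\Phi_{v(T)}$. By (11) and Lemma (iii), both $a(T)$ and the right side of (15) with $\sigma=0$ tend to zero as $j\to\infty$. Thus $\int r^2$ is small, and so is $\sup r$, because $r$ is Lipschitz.

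Gronwall's inequality in (14) then keeps $|a|$ small, and (12) gives $|u|\le\eta_0/2$. For large $j$, the interval is therefore $[T,\infty)$. Fix such a $j$.

By (14), $|a|$ has a limit. The limit is zero, because $a(T_{j'})\to0$. Integrating (14) from infinity, and using the smallness of $\int r^2$, we find

$$
|a(t)|\le C\int_t^\infty r^3\,dt'.
$$

Finally,

$$
p(T)=e^{-iHT}\Pi\psi(0)-i\int_0^Te^{-iH(T-t')}\Pi\delta\,g(t')\,dt'-u(T)\Pi\Phi_{v(T)}.
$$

By Lemma (iii), the right side of (15) is finite for $\sigma=1/4$. Minkowski's inequality gives

$$
\|a\|_{L^2(T,\infty)}\le C\int_T^\infty t^{1/2}r^3\,dt<\infty.
$$

By (12), $u\in L^2$. ∎

### D. Inputs that escape

We prove Theorem 1(c). The set $S$ is the union, over positive integers $T$, of the sets

$$
S_T=\Big\{\psi(0):\int_T^\infty|u|^2dt\le\frac1{24\chi}\Big\},
$$

which are closed by Fatou's lemma. For an input in $S$ we have $u(t)\to0$. The argument for the first limit in (11) then gives $\langle\varphi,\psi(t)\rangle\to0$.

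Let $\psi$ and $\tilde\psi$ have inputs in $S_T$, and put $\Delta=\psi-\tilde\psi$. Then

$$
|g-\tilde g|\le3\chi(|u|^2+|\tilde u|^2)\,\|\Delta\|,
$$

and the coefficient of $\|\Delta\|$ has integral at most $1/4$ over $(T,\infty)$. Gronwall's inequality gives $\|\Delta(t)\|\le e^{1/4}\|\Delta(T)\|$ for $t\ge T$.

Project (2) on $\varphi$ and integrate from $T$ to infinity. This yields

$$
|\langle\varphi,\Delta(T)\rangle|\le\int_T^\infty|g-\tilde g|\,dt\le\tfrac14e^{1/4}\|\Delta(T)\|\le\tfrac12\|\Delta(T)\|. \tag{16}
$$

So $U_T(S_T)$ lies in the graph of a Lipschitz map from $\varphi^\perp$ to $\mathbb C\varphi$. Since $U_T$ is a diffeomorphism, this proves the first assertion.

For the second, fix $\psi^0\in S_T$. Approximate $DU_T(\psi^0)^{-1}\varphi$ by a finitely supported vector $e$, so closely that $y=DU_T(\psi^0)e$ satisfies $|\langle\varphi,y\rangle|>\frac34\|y\|$.

By continuity of $DU_T$, two distinct inputs in a small ball around $\psi^0$ that differ by a real multiple of $e$ violate (16). Within this ball, $S_T$ therefore meets each line parallel to $e$ at most once.

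Condition on the amplitudes outside the support of $e$. The remaining ones have a joint density, so Fubini's theorem shows that this part of $S_T$ has probability zero. Countably many such balls cover $S_T$. ∎

### E. Bulk and surface impurity in a chain

We prove Theorem 2. Put $\epsilon=\chi-\chi_c$, and define

$$
K(t)=\langle\delta,e^{-iHt}\Pi\delta\rangle,\qquad \tilde K(t)=\langle\delta,(2-H)e^{-iHt}\Pi\delta\rangle.
$$

These are integrals of the form (7), with amplitudes $\mu$ and $(2-2\cos k)\mu$ respectively.

**Bulk kernels.** Equation (8) gives

$$
\mu=\frac1\pi\,\frac{4\sin^2k}{4\sin^2k+\epsilon^2},\qquad\omega_0=\sqrt{4+\epsilon^2},\qquad Z=\frac\epsilon{\omega_0}.
$$

**Surface kernels.** At $\chi=\chi_c$, the polynomial $1-\chi G_0$ has just one zero in the closed unit disk, a simple one at $\zeta=1$. For small $\epsilon$ this zero moves to $z=1-\epsilon+O(\epsilon^2)$, and the others stay away from the disk. Hence $\omega_0=z+z^{-1}$, $Z=2\epsilon+O(\epsilon^2)$, and

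$$
\mu=\frac2\pi\,\frac{\sin^2((d+1)k)}{|1-\chi G_0|^2}=\frac{\beta(k)\sin^2k}{1+z^2-2z\cos k},
$$

where $\beta$ is smooth, uniformly in $\epsilon$. Moreover,

$$
(2-2\cos k)\mu=z^{-1}\big[\beta\sin^2k-(1-z)^2\mu\big].
$$

In both geometries, $\|\mu\|_{BV}\le C$ and $\|(\mu/\sin k)'\|_{BV}\le C\epsilon^{-2}$. Therefore

$$
\begin{gathered}
|K|\le C\min\big(\langle t\rangle^{-1/2},\,\epsilon^{-2}\langle t\rangle^{-3/2}\big),\qquad\|K\|_1\le C\epsilon^{-1},\\
\chi|\tilde K|\le C\epsilon^{-1}\langle t\rangle^{-3/2}.
\end{gathered} \tag{17}
$$

The last bound uses $\chi=\epsilon$ in the bulk, and the preceding identity at the surface. In both cases $Z\asymp\epsilon$ and $\omega_0-2\asymp\epsilon^2$.

**The solution at threshold.** Let $u^0$ and $g^0$ belong to the solution with $\chi=\chi_c$. We show that $u^0=O(\langle t\rangle^{-1/2})$, and define

$$
A(P)=\sqrt P-i\int_0^\infty e^{2it}g^0(t)\,dt. \tag{18}
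$$

In the bulk, $u^0=\sqrt PJ_0(2t)$, $g^0=0$ and $A=\sqrt P$.

On $\mathbb N_0$, Eq. (8) gives $|G_0|\le1/\chi_c$, so (10) holds with $\kappa=\eta=0$. The free wave $\sqrt PK_0$ is integrable, and hence $u^0\in L^4$. We have

$$
u^0=\sqrt P\,K^0-iK^0*(Bu^0),\qquad|B|\le\chi_c|u^0|^2, \tag{19}
$$

where $B=v-\chi_c$ and $K^0$ is the propagator at threshold. Letting $\epsilon\to0$ in (17) shows that $K^0=O(\langle t\rangle^{-1/2})$.

Split the convolution at a large $T$. The part from $[0,T]$ is $O(\langle t\rangle^{-1/2})$. By the Hardy–Littlewood–Sobolev inequality [13], convolution with $|t|^{-1/2}$ maps $L^{6/5}$ to $L^3$. The remaining part therefore acts on $L^3$ with norm at most $C\|B\|_{L^2(T,\infty)}$, which is small. Absorbing it on finite intervals gives $u^0\in L^3$, and so $B\in L^{3/2}$.

Let $Y$ be the space of continuous functions with finite norm $\sup\langle t\rangle^{1/2}|u|$. By Hölder's inequality,

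$$
\langle t\rangle^{1/2}\int_T^t\langle t-t'\rangle^{-1/2}\langle t'\rangle^{-1/2}|B(t')|\,dt'\le C\|B\|_{L^{3/2}(T,\infty)}. \tag{20}
$$

Absorbing once more gives $u^0\in Y$.

Now regard $c=\sqrt P$ as a real parameter. The map $u\mapsto g(u)$ is real analytic from $Y$ to the corresponding space with weight $\langle t\rangle^{3/2}$, and $K^0*$ maps that space back to $Y$.

The linearization of (19) is a Volterra equation with a coefficient $O(\langle t\rangle^{-1})$. It is invertible on $Y$: use Gronwall's inequality on $[0,T]$ and the contraction (20) beyond. By the implicit function theorem and uniqueness, $u^0$ and $A$ are real analytic in $c\in\mathbb R$. Since $A=c+O(c^3)$, its zeros have no finite accumulation point.

**A uniform bound above threshold.** Put $\alpha=\langle\Phi_\chi,\psi\rangle$. Then

$$
u=Z\alpha+u_c,\qquad u_c=\sqrt PK-iK*g,\qquad e^{i\omega_0t}\alpha(t)=\sqrt P-i\int_0^te^{i\omega_0t'}g\,dt'. \tag{21}
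$$

We claim that, for some $C_1$ and all small $\epsilon$,

$$
|u(t)|\le C_1\big(\langle t\rangle^{-1/2}+\epsilon\big)\quad\text{for all }t\ge0. \tag{22}
$$

Take $C_1>\sqrt P$, and assume (22) on an initial interval. In what follows, $C$ depends only on $P$ and the geometry, while $O(\cdot)$ may also depend on $C_1$.

Set $T=C_1^6$. On $[0,T]$, continuity in $\chi$ gives $|u|\le C\langle t\rangle^{-1/2}$ for small $\epsilon$. Since $|g|\le\chi|u|^3$,

$$
|g|\le\chi\langle t\rangle^{-3/2}\big(C+4C_1^3\mathbf 1_{t>T}\big)+4\chi C_1^3\epsilon^3. \tag{23}
$$

The convolution of $\langle t\rangle^{-1/2}$ with $\langle t\rangle^{-3/2}\mathbf 1_{t>T}$ is at most $CT^{-1/2}\langle t\rangle^{-1/2}$. Put $T_1=\epsilon^{-5/2}$. From (17) and (21),

$$
|u_c|\le C\langle t\rangle^{-1/2}+O(\epsilon^2),\qquad|\alpha(t)|\le C+O(\epsilon^{1/2})\quad\text{for }t\le T_1. \tag{24}
$$

Beyond $T_1$ we have $g=O(\chi\epsilon^3)$, and we control $\alpha$ by the conservation laws. Let $\Theta$ be $1$ or $2-H$. Both are nonnegative on the range of $\Pi$. Put

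$$
Q_\Theta(t)=\langle\Pi\psi(t),\Theta\,\Pi\psi(t)\rangle.
$$

Insert Duhamel's formula starting at $T_1$, and drop the nonnegative term quadratic in $g$. This gives

$$
Q_\Theta(t)\ge Q_\Theta(T_1)-2\int_{T_1}^t|\nu_\Theta||g|\,dt',
$$

where

$$
\nu_\Theta(t)=\sqrt PK_\Theta(t)-i\int_0^{T_1}K_\Theta(t-t')g(t')\,dt',
$$

and $K_\Theta$ is $K$ or $\tilde K$ respectively. By (17) and (23),

$$
\int_{T_1}^\infty|\nu_1|\,dt=O(\epsilon^{-1}),\qquad
\chi\int_{T_1}^\infty|\nu_{2-H}|\,dt=O\big(\epsilon^{-1}(T_1^{-1/2}+\epsilon^3T_1^{1/2})\big)=O(\epsilon^{1/4}).
$$

Thus $Q_1$ can decrease by at most $O(\epsilon^2)$, and $Q_{2-H}$ by at most $O(\epsilon^{13/4})$. For $t\ge T_1$, Eq. (3) reads

$$
M=Z|\alpha|^2+Q_1,\qquad\mathcal H-2M=(\omega_0-2)Z|\alpha|^2-Q_{2-H}+O(\epsilon^4).
$$

The first identity bounds $|\alpha|$ from above, and the second bounds it from below:

$$
|\alpha(T_1)|^2-O(\epsilon^{1/4})\le|\alpha(t)|^2\le|\alpha(T_1)|^2+O(\epsilon). \tag{25}
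$$

For small $\epsilon$, Eqs. (21), (24) and (25) give $|u|\le C(\langle t\rangle^{-1/2}+\epsilon)$ with $C$ independent of $C_1$. Choosing $C_1>2C$ strictly improves (22), so it holds for all $t$.

**Onset law.** As $\epsilon\to0$, $g\to g^0$ pointwise and $\omega_0\to2$. The last term of (23) contributes $O(\epsilon^{1/2})$ on $[0,T_1]$. Dominated convergence in (21) therefore gives $|\alpha(T_1)|\to|A|$. By (24) and (25),

$$
\limsup_{t\to\infty}\Big|\,|u(t)|-Z|A|\,\Big|=o(\epsilon).
$$

Hence $I_\pm=Z^2|A|^2+o(\epsilon^2)$. Inserting $Z\simeq\epsilon/2$ in the bulk and $Z\simeq2\epsilon$ at the surface gives (5) and (6). ∎

### F. Conclusions

For a saturable impurity, the dynamical threshold equals the bound-state threshold. It depends only on the linear array, and not on the input power or on the profile of a generic localized beam.

In a semi-infinite chain, this threshold is $|\chi|=V/(d+1)$. At the outermost guide it is one half in units of the half bandwidth $2V$, the value found in Ref. [3] for the stationary mode. In the bulk of one- and two-dimensional arrays it is zero. For a chain excited at the impurity guide, the trapped intensity starts continuously from zero, with the quadratic laws (5) and (6).

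Two questions remain for the noiseless single-guide input. We have not determined whether $A(P)$ has any positive zero, so Eq. (6) does not certify trapping at a prescribed power such as $P=1$. We have also not excluded that this particular input belongs to $S$ at some values of $\chi$ further above threshold. By Theorem 1, arbitrarily weak noise removes any such exception.

## References

1. E. N. Economou, *Green's Functions in Quantum Physics*, 3rd ed. (Springer, 2006).
2. H. Yue, M. I. Molina, P. G. Kevrekidis, and N. I. Karachalios, arXiv:1305.3305.
3. M. I. Molina, Phys. Rev. E **98**, 032206 (2018); arXiv:1806.03491.
4. Y. Shi and T. G. Wong, arXiv:2605.20464.
5. D. Hennig, arXiv:2412.10142.
6. E. A. Kopylova, arXiv:0805.3403.
7. A. Soffer and M. I. Weinstein, Commun. Math. Phys. **133**, 119 (1990).
8. S. Gustafson, K. Nakanishi, and T.-P. Tsai, arXiv:math-ph/0308009.
9. S. Cuccagna and M. Tarulli, arXiv:0808.2024.
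10. K. Nakanishi, arXiv:1504.06532.
11. G. Zames, IEEE Trans. Autom. Control **11**, 465 (1966).
12. T. Kato, Math. Ann. **162**, 258 (1966).
13. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
14. R. S. Strichartz, J. Math. Mech. **16**, 1031 (1967).
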